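\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\VDV}{\mathrm{VDV}}
\newcommand{\LPOPT}{\mathrm{OPT}_{\mathrm{LP}}}
\newcommand{\TSPOPT}{\mathrm{OPT}_{\mathrm{TSP}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Solving the Subtour LP for the Circulant Traveling Salesman Problem: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the subtour LP on symmetric circulant instances of the Traveling Salesman Problem. Settling a conjecture of de Klerk and Dobre \cite{KD}, Gutekunst and Williamson \cite{GW} wrote down an optimal solution whose cost is the combinatorial bound of Van der Veen, Van Dal, and Sierksma \cite{VDV}. Nearly all of their proof is spent verifying the subtour elimination constraints. We verify them with one count and one divisibility lemma, by considering the translations that preserve a side of the cut. We also give short proofs that the degree constraints can be dropped and that the integrality gap is exactly $2$. No earlier result is assumed.
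\end{abstract}

\section{Introduction}

The traveling salesman problem (TSP) asks for a cheapest Hamiltonian cycle, or tour, in a complete graph $K_n=(V,E)$ with edge costs $c_e$. An instance is {\bf circulant} if $V=\Z_n$ and the costs are unchanged by the translation $v\mapsto v+1$. The triangle inequality is not required.

The standard lower bound for the TSP is the {\bf subtour LP} of Dantzig, Fulkerson, and Johnson \cite{DFJ}. Write $\delta(S)$ for the set of edges between $S$ and $V\setminus S$, and $x(F)$ for $\sum_{e\in F}x_e$. The LP and its value are
\[
\begin{array}{lll}
\LPOPT=\min & \sum_{e\in E}c_ex_e & \\
\text{subject to} & x(\delta(v))=2, & v\in V,\\
& x(\delta(S))\geq 2, & \emptyset\neq S\subsetneq V,\\
& 0\leq x_e\leq 1, & e\in E.
\end{array}
\]
Its first two families of constraints are the degree constraints and the subtour elimination constraints.

For circulant instances, Van der Veen, Van Dal, and Sierksma \cite{VDV} found a closed-form lower bound $\VDV$ on the cost of a tour, and Gerace and Greco \cite{GG} constructed tours of cost at most $2\,\VDV$. De Klerk and Dobre \cite{KD} proved that $\VDV\leq\LPOPT$ and conjectured equality. Gutekunst and Williamson \cite{GW} proved the conjecture by exhibiting a feasible solution of cost $\VDV$, and went on to show that the integrality gap is $2$. Later work treats instances with two finite costs (Gutekunst, Jin, and Williamson \cite{GJW}) and the combinations of edge lengths that tours can use \cite{Circlet,Gut}.

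The proof in \cite{GW} is the only earlier proof of the conjecture that we know. It compares a set $S$ with the nested components formed by the cheapest edges. Four lemmas describe the weight inside and between these components, and a minimal counterexample argument with three cases and an auxiliary claim then handles general $S$ (Lemmas 3.4--3.7, Proposition 3.8, and Claim 3.9 there).

Our contribution is a direct proof that the same solution is feasible. We use just one feature of $S$: its {\bf period}, the least positive integer $m$ with $S+m=S$. Every edge length not divisible by $m$ crosses the cut, and periodicity forces at least a $2/m$ fraction of the edges of that length to cross. These lengths carry total weight at least $m$. So the cut has weight at least $2$.

Passing to the group of periods of a set is a familiar step in additive combinatorics, as in Kneser's theorem \cite{Kne}. That symmetry controls small cuts is also classical, through the atom method of Mader \cite{Mad} and Hamidoune \cite{Ham}. We need none of these theorems, and no uncrossing.

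Section \ref{sec:bg} fixes notation and reproves the bound of de Klerk and Dobre. Section \ref{sec:main} proves the main theorem, and Section \ref{sec:gap} derives the integrality gap.

\section{Notation and Background on Circulant Instances}\label{sec:bg}

Let $n\geq3$, $V=\Z_n$, and $d=\lfloor n/2\rfloor$. The {\bf length} of an edge $\{u,v\}$ is the $k\in\{1,\dots,d\}$ with $u-v\equiv\pm k\pmod n$. The edges of length $k$ form a {\bf stripe} and share a cost $c_k$. Costs are arbitrary real numbers unless we say otherwise.

\begin{definition}[Van der Veen, Van Dal, and Sierksma \cite{VDV}]
A {\bf stripe permutation} is a permutation $\phi$ of $\{1,\dots,d\}$ with $c_{\phi(1)}\leq\dots\leq c_{\phi(d)}$. Given $\phi$, put $g_0=n$ and $g_i=\gcd(g_{i-1},\phi(i))$ for $1\leq i\leq d$. Let $\ell$ be the first index with $g_\ell=1$, and set
\[
\VDV=c_{\phi(\ell)}+\sum_{j=1}^{\ell}(g_{j-1}-g_j)c_{\phi(j)}.
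\]
\end{definition}

The index $\ell$ exists because $1$ is a length. We write $\VDV=\sum_{j=1}^d w_jc_{\phi(j)}$, where
\[
w_j=\begin{cases} g_{j-1}-g_j, & j\neq\ell,\\ g_{\ell-1}, & j=\ell.\end{cases}
\]
These coefficients are nonnegative, and $w_j=0$ whenever $g_j=g_{j-1}$, in particular for $j>\ell$. Telescoping gives
\begin{equation}\label{eq:tail}
\sum_{j>i}w_j=g_i\qquad(0\leq i<\ell).
\end{equation}

The known half of the main theorem was first proved with a dual solution. For completeness, we prove it by adding up constraints.

\begin{theorem}[De Klerk and Dobre \cite{KD}]\label{thm:lower}
Every feasible solution $y$ to the subtour LP costs at least $\VDV$.
\end{theorem}

\begin{proof}
Let $t_j$ be the total weight that $y$ puts on edges of length $\phi(j)$. Suppose $m>1$ divides $n$. An edge joins two different residue classes mod $m$ exactly when $m$ does not divide its length. Adding the subtour elimination constraints of the $m$ classes and halving therefore gives
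\begin{equation}\label{eq:div}
\sum_{j:\ m\nmid\phi(j)}t_j\geq m.
\end{equation}
For $0\leq i<\ell$, take $m=g_i$, which divides $\phi(1),\dots,\phi(i)$. By \eqref{eq:tail} we get $\sum_{j>i}(t_j-w_j)\geq0$. This also holds for $i\geq\ell$, where the $w_j$ vanish. With $c_{\phi(0)}:=0$,
\begin{equation}\label{eq:abel}
\sum_{e\in E}c_ey_e-\VDV=\sum_{i=0}^{d-1}\left(c_{\phi(i+1)}-c_{\phi(i)}\right)\sum_{j>i}(t_j-w_j).
\end{equation}
The terms with $i\geq1$ are nonnegative. The term with $i=0$ is zero, since the degree constraints give $\sum_jt_j=n=\sum_jw_j$.
\end{proof}

\section{An Optimal Solution to the Subtour LP}\label{sec:main}

We now come to the main theorem, which is Theorem 3.1 of \cite{GW}.

\begin{theorem}[Gutekunst and Williamson \cite{GW}]\label{thm:main}
For every circulant instance and every stripe permutation $\phi$,
\[
\LPOPT=\VDV.
\]
The optimum is attained by the vector $x$ that gives each edge $e$ of length $\phi(j)$, $1\leq j\leq d$, the weight
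\[
x_e=\begin{cases} w_j/n, & \phi(j)\neq n/2,\\ 2w_j/n, & \phi(j)=n/2.\end{cases}
\]
\end{theorem}

Equivalently, $x$ is built by placing weight $w_j/n$ on $\{v,v+\phi(j)\}$ for every $v$ and $j$; an edge of length $n/2$ receives this weight twice. Thus $x$ costs $\VDV$. A translation moves as many vertices into a set $S$ as out of it, so
\begin{equation}\label{eq:cut}
x(\delta(S))=\frac2n\sum_{j=1}^d w_j\,\bigl|\{v\in S: v+\phi(j)\notin S\}\bigr|.
\end{equation}
We bound this sum in two steps. Lemma \ref{lem:div} shows that $w$ satisfies the inequalities \eqref{eq:div}, and Proposition \ref{prop:cut} shows that they suffice.

\begin{lemma}\label{lem:div}
If $m>1$ divides $n$, then $\displaystyle\sum_{j:\ m\nmid\phi(j)}w_j\geq m$.
\end{lemma}

\begin{proof}
Let $i$ be the last index with $m\mid g_i$, so that $0\leq i<\ell$.

Suppose $g_i\geq2m$. Since $m\nmid g_{i+1}$, we have $m\nmid\phi(i+1)$, and $g_{i+1}$ is a proper divisor of $g_i$. So the sum contains the term $w_{i+1}\geq g_i-g_{i+1}\geq g_i/2\geq m$.

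Otherwise $g_i=m$. If $j>i$ and $m\mid\phi(j)$, then $g_{j-1}\mid m\mid\phi(j)$, so $g_j=g_{j-1}$ and $w_j=0$. Hence the sum contains every nonzero term of $\sum_{j>i}w_j$, which equals $m$ by \eqref{eq:tail}.
\end{proof}

\begin{proposition}\label{prop:cut}
If $\emptyset\neq S\subsetneq V$, then $x(\delta(S))\geq2$.
\end{proposition}

\begin{proof}
The set $\{a\in\Z_n:S+a=S\}$ is a subgroup, so it consists of the multiples of some divisor $m$ of $n$. As $S\neq\emptyset,V$, we have $m>1$. If $m\nmid\phi(j)$, then $S+\phi(j)\neq S$, so $\{v\in S:v+\phi(j)\notin S\}$ is nonempty. Like $S$, this set is invariant under adding $m$, so it has at least $n/m$ elements. By \eqref{eq:cut} and Lemma \ref{lem:div},
\[
x(\delta(S))\geq\frac2n\cdot\frac nm\sum_{j:\ m\nmid\phi(j)}w_j\geq2.\qedhere
\]
\end{proof}

\begin{proof}[Proof (Theorem \ref{thm:main})]
Taking $S=\{v\}$ in \eqref{eq:cut} gives $x(\delta(v))=\frac2n\sum_jw_j=2$. Proposition \ref{prop:cut} gives the subtour elimination constraints. For $e=\{u,v\}$, since $n\geq3$, we then have $0\leq2x_e=4-x(\delta(\{u,v\}))\leq2$. So $x$ is feasible. It costs $\VDV$, and so it is optimal by Theorem \ref{thm:lower}.
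\end{proof}

\begin{corollary}[Gutekunst and Williamson \cite{GW}]
For nonnegative circulant costs, the subtour LP still has value $\VDV$ when its degree constraints are removed.
\end{corollary}

\begin{proof}
The vector $x$ remains feasible. The lower bound used the degree constraints only for the term $i=0$ of \eqref{eq:abel}, and when $c_{\phi(1)}\geq0$ that term is nonnegative without them.
\end{proof}

\section{The Integrality Gap}\label{sec:gap}

The proof of the main theorem is complete. We now give a short proof of the other result of \cite{GW}. In this section costs are nonnegative, and $\TSPOPT$ is the cost of a cheapest tour. The {\bf integrality gap} is the supremum of $\TSPOPT/\LPOPT$ over all $n$ and all circulant instances with $\LPOPT>0$.

\begin{theorem}[Gutekunst and Williamson \cite{GW}]\label{thm:gap}
On circulant instances, the subtour LP has integrality gap $2$.
\end{theorem}

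We begin with the upper bound of Gerace and Greco \cite{GG}. Their construction, as presented in \cite{GW}, separates even and odd numbers of components. Joining cycles instead of paths removes this distinction. The splicing we use is the usual way to find a Hamiltonian cycle in the product of a path and a cycle (see, e.g., Batagelj and Pisanski \cite{BP}).

\begin{proposition}[Gerace and Greco \cite{GG}]\label{prop:upper}
Some tour costs at most $2\,\VDV$.
\end{proposition}

\begin{proof}
We allow two parallel edges as a cycle on two vertices. For $i=1,\dots,\ell$ we construct a cycle $T_i$ whose vertices are the multiples of $g_i$ and whose cost $c(T_i)$ satisfies
\begin{equation}\label{eq:tour}
g_i\,c(T_i)\leq2\sum_{j=1}^i(g_{j-1}-g_j)c_{\phi(j)}.
\end{equation}
Then $T_\ell$ is the required tour. Let $T_1$ visit $0,\phi(1),2\phi(1),\dots$ until it returns to $0$. Here $g_1c(T_1)=nc_{\phi(1)}$, and \eqref{eq:tour} holds because $g_1\leq n/2$.

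For $i\geq2$, put $a=\phi(i)$ and $r=g_{i-1}/g_i$. The additive order of $a$ mod $g_{i-1}$ is $r$, so the cycles $T_{i-1}+ka$, for $0\leq k<r$, partition the multiples of $g_i$. Fix two edges of $T_{i-1}$. For $k=1,\dots,r-1$ in turn, let $\{u,v\}$ be the first of them if $k$ is odd and the second if $k$ is even. Delete its copies in $T_{i-1}+(k-1)a$ and $T_{i-1}+ka$, and add
\[
\{u+(k-1)a,\ u+ka\}\quad\text{and}\quad\{v+(k-1)a,\ v+ka\}.
\]
Because we alternate, neither copy was deleted earlier, so this step splices $T_{i-1}+ka$ into the cycle built so far. The resulting cycle $T_i$ has $c(T_i)\leq r\,c(T_{i-1})+2(r-1)c_a$. Multiplying by $g_i$ and using \eqref{eq:tour} for $i-1$ gives \eqref{eq:tour} for $i$.
\end{proof}

For the lower bound we take the instances of \cite{GW} and analyze them by the parity of cuts. The bound on tours below also follows from the more general results in \cite{GJW,Circlet}.

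\begin{proposition}\label{prop:example}
Let $n=2d$ with $d\geq4$ even. Set $c_d=0$, $c_1=1$, and $c_k=n$ for all other $k$. Then $\LPOPT=n/2$ and $\TSPOPT\geq n-2$.
\end{proposition}

\begin{proof}
Here $\phi(1)=d$, $\phi(2)=1$, $\ell=2$, and $w_1=w_2=d$, so $\LPOPT=d$ by Theorem \ref{thm:main}.

A tour using a length other than $1$ and $d$ costs at least $n$, so consider a tour that does not. For $k\in\Z_d$ let $R_k=\{k,k+d\}$, and let $b_k\in\{0,1,2\}$ count the tour's edges between $R_k$ and $R_{k+1}$. The tour costs $\sum_kb_k$. It has $b_{k-1}+b_k$ edges in $\delta(R_k)$, and this number is even. So all the $b_k$ have the same parity.

Suppose they all equal $1$. Then the tour has $d$ edges of length $1$ and hence all $d$ edges of length $d$. Suitably oriented, it visits $R_0,R_1,\dots,R_{d-1}$ in order, with steps alternating between $+d$ and $+1$. As $d$ is even, the steps sum to $d^2+d\equiv d\pmod n$, so the tour does not close, a contradiction.

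Thus each $b_k$ is $0$ or $2$. Two zeros would disconnect the tour, so it costs at least $2(d-1)$.
\end{proof}

\begin{proof}[Proof (Theorem \ref{thm:gap})]
By Theorem \ref{thm:lower} and Proposition \ref{prop:upper}, no ratio exceeds $2$. Proposition \ref{prop:example} gives a ratio of at least $2-4/n$ for arbitrarily large $n$.
\end{proof}

\section{Conclusions}

On circulant instances, the subtour elimination constraints reduce to one inequality for each divisor $m>1$ of $n$. Indeed, our proof that $x$ is feasible used only $w\geq0$, $\sum_jw_j=n$, and the conclusion of Lemma \ref{lem:div}. So a vector $t$ lists the stripe totals of some feasible solution if and only if $t\geq0$, $\sum_jt_j=n$, and \eqref{eq:div} holds for every such $m$. These are the analogues for cycles of the divisor conditions in the Buratti--Horak--Rosa conjecture on Hamiltonian paths (see \cite{Circlet,Gut}).

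Proposition \ref{prop:example} shows that the stripe totals of tours obey further inequalities, and the circlet inequalities of \cite{Circlet} are examples. We do not know whether adding some simple family to \eqref{eq:div} brings the integrality gap below $2$.

\end{document}
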